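\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\PP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\ch{\operatorname{ch}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{Degrees and genera on smooth surfaces in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $n\ge5$. We find all pairs $(d,g)$ which are the degree and genus of a divisor class on some smooth complex surface of degree $n$ in $\PP^3$. For $g\ge c_nd^{3/2}$ the same list gives the degrees and genera of the smooth connected curves on these surfaces.

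The list has gaps, reaching a depth of order $n^{3/2}$ below Halphen's bound. They are determined by the ways in which at most $n$ lines can meet.
\end{abstract}

\maketitle

\section{Introduction}
Let $S\subset\PP^3$ be a smooth complex surface of degree $n$, with hyperplane class $H$. A line bundle $L$ on $S$ has a degree $d$ and a genus $g$, given by
$$
d\ =\ L.H,\qquad 2g-2\ =\ L^2+(n-4)d.
$$
Which pairs $(d,g)$ occur as $S$ varies? This is the form that Halphen's problem on the degree and genus of space curves takes on smooth surfaces. It also asks which of the Noether--Lefschetz loci indexed by $(d,g)$ are nonempty.

Gruson--Peskine \cite{GP2} showed that smooth cubics contain smooth curves of every genus from $d^{3/2}/\sqrt3$ up to $d(d-3)/6+1$. Mori \cite{Mo} solved the problem for quartics, and Knutsen \cite{Kn} extended this to all polarised $K3$ surfaces. We are not aware of a solution for any $n\ge5$.

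What is known concerns the top of the range. Write $d\equiv\pm r\pmod n$ with $0\le r\le\frac n2$. Halphen's bound \cite{GP1} is
$$
G(d,n)\ :=\ 1+\frac{d^2}{2n}+\frac{(n-4)d}2-\frac{r(n-r)(n-1)}{2n}\,.
$$
We define the \emph{defect} $\delta$ and the \emph{norm} $N$ of $(d,g)$, or of $L$, by
\begin{equation}\label{norm}
\delta\ :=\ G(d,n)-g,\qquad N\ :=\ \frac{r(n-r)(n-1)}n+2\delta\ =\ \frac{d^2}n-L^2.
\end{equation}
Replacing $L$ by $\pm L+mH$ changes none of $r,\delta,N$. So whether $(d,g)$ occurs depends only on $(r,\delta)$. If it does not, and $\delta\ge0$, we call $\delta$ a \emph{gap}. Dolcetti \cite{Do} and Ellia \cite{El} studied the values $\delta=1,2$ for curves of large degree. Feyzbakhsh--Thomas and Voisin \cite{FT} showed that $1,\dots,n-3$ are gaps when $r=0$.

We determine all the gaps, for all $n$ and $r$. The answer is built from some finite sets of integers which do not depend on $n$. Throughout, $[x,y]$ denotes the set of integers from $x$ to $y$.

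\begin{Def}\label{defM}
Fix integers $a\ge b\ge0$, and let $l\ge0$ be the least integer with $(l+1)(l+6)\ge2b$. Set
\begin{align*}
K_p\ &:=\ \tbinom p2+\Big[-b(a-p+1),\ \tbinom{a-p+1}2+\tbinom b2\Big],\\
J_{ij}\ &:=\ -(a-i)(b-j)+\Big[-ij-2(i+j),\ \tbinom i2+\tbinom j2+2(i+j)\Big].
\end{align*}
Then $M(a,b)$ is the set of $\mu\in\big[-ab,\binom a2+\binom b2\big]$ satisfying \emph{neither} of the following.
\begin{itemize}
\item[\textbf{(P)}] $\max K_p<\mu<\min K_{p+1}$ for some $0\le p<a$.
\item[\textbf{(Q)}] $\mu<-ab+l(b-2)$, and $\mu$ lies in no $J_{ij}$ with $i,j\ge0$ and $i+j\le l$.
\end{itemize}
\end{Def}

Condition (P) comes from planes and is vacuous for $a\le3$. Condition (Q) comes from quadrics and is vacuous for $b\le3$.

\begin{Thm}\label{main}
Fix $n\ge5$ and $d,g\in\Z$. Some smooth surface of degree $n$ in $\PP^3$ carries a line bundle of degree $d$ and genus $g$ if and only if at least one of the following holds.
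\begin{itemize}
\item[\textbf{\emph{(A)}}] $N\ge\frac7{16}(n-1)^2$.\smallskip
\item[\textbf{\emph{(B)}}] There are $a\ge b\ge0$ with $a+b\le n$ and $a-b\equiv\pm d\pmod n$, and $\mu\in M(a,b)$, such that
$$
\delta\ =\ b(n-2)+\binom{a-b}2-\mu.
$$
\end{itemize}
\end{Thm}

We do not ask that $H$ and $L$ generate the Picard group. The same list answers the question for smooth curves, in a range of the same shape as Gruson and Peskine's range for cubics.

\begin{Thm}\label{curves}
For each $n\ge5$ there is a constant $c_n$ with the following property. If $d\ge1$ and $g\ge c_nd^{3/2}$, then some smooth surface of degree $n$ contains a smooth connected curve of degree $d$ and genus $g$ if and only if \emph{(A)} or \emph{(B)} holds.
\end{Thm}

For $d\gg0$ this covers the whole range $G(d,n+1)<g\le G(d,n)$ and much more. We do not compute $c_n$, and we do not decide when a class with $g<c_nd^{3/2}$ can be represented by a smooth curve.

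\begin{Cor}\label{depth}
Every gap satisfies $\delta<n^{3/2}+2n$. The exponent is sharp: if $r=0$, $b\ge0$ and $2b^2+b+4\le n$, then every $\delta$ in the nonempty range
$$
b(n+b-2)\ <\ \delta\ <\ (b+1)(n-b-2)
$$
is a gap.
\end{Cor}

The case $b=0$ is the range found in \cite{FT}.

\subsection*{Method}
We first cross a wall. Following Toda \cite{To} and Feyzbakhsh--Thomas \cite{FT}, we push $L$ forward to $\PP^3$ and use the Bogomolov--Gieseker inequality of \cite{BMT,Ma} to destabilise it. (Macr\`i--Schmidt \cite{MS} reprove Halphen's bound by wall-crossing for ideal sheaves.) Together with Castelnuovo's method, this shows that if (A) fails then $L$ is equivalent modulo $H$ to a divisor $\sum m_iC_i$ with $\sum m_i^2\deg C_i\le n$.

The main step is then to show that \emph{any} divisor on any smooth surface in $\PP^3$ has the same numerical invariants as a signed sum of lines, and to list these invariants. The set $M(a,b)$ turns out to be the set of signed counts of crossings of $a$ positive and $b$ negative lines. Near its top most of the divisor must lie in a plane, and near its bottom most of it must lie on a quadric.

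Finally, classes of large norm are found on the Fermat surface. The use of sums of squares to fill a range of genera comes from \cite{GP2}.

\subsection*{Low degrees}
Theorem \ref{main} gives the following complete list of gaps for $n\le10$.
$$
\begin{array}{c|cccccc}
n & r=0 & r=1 & r=2 & r=3 & r=4 & r=5\\ \hline
5 & 1,2 & 1 & \text{none} \\
6 & 1\text{--}3 & 1,2 & \text{none} & \text{none} \\
7 & 1\text{--}4,\ 7 & 1\text{--}3 & 2 & \text{none} \\
8 & 1\text{--}5,\ 8,\ 9 & 1\text{--}4 & 2,3 & \text{none} & 1\\
9 & 1\text{--}6,\ 9\text{--}11 & 1\text{--}5 & 2\text{--}4 & \text{none} & 1\\
10 & 1\text{--}7,\ 10\text{--}13 & 1\text{--}6,\ 11 & 2\text{--}5 & 4 & 1 & 1,2
\end{array}
$$

\subsection*{Sixteen points}
Take two sets of four skew lines. If fifteen of the sixteen pairs of lines from different sets meet, then so does the last. This classical fact reappears as the first instance of (Q), namely $-15\notin M(4,4)$. As a result, for every $n\ge38$ a line bundle with $L.H=0$ can have $L^2=-8n-12$ or $L^2=-8n-16$, but never $L^2=-8n-14$.

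\setcounter{tocdepth}{1}
\tableofcontents

\section{Weak stability conditions}
We recall what we need from \cite{BMT,BMS}, in the coordinates of \cite{FT}. We identify $\ch_i$ on $\PP^3$ with a number, and write $\ch^\beta=\ch\cdot e^{-\beta H}$.

For $\beta\in\R$ the abelian category $\cA(\beta)\subset D^b(\PP^3)$ consists of the complexes $E$, with cohomology in degrees $-1$ and $0$, such that all subsheaves of $\cH^{-1}(E)$ have slope $\le\beta$ and all quotients of $\cH^0(E)$ have slope $>\beta$. Torsion sheaves have slope $+\infty$. Thus $\cH^{-1}(E)$ is torsion-free and $\ch_1^\beta(E)\ge0$. Each point of $U=\{(\beta,w):w>\beta^2/2\}$ defines a notion of semistability on $\cA(\beta)$ through the slope
$$
\nu_{\beta,w}(E)\ =\ \frac{\ch_2(E)-w\ch_0(E)}{\ch_1^\beta(E)}\,,
$$
which is $+\infty$ when the denominator vanishes.

\begin{Thm}[\cite{Ma}]\label{BG}
If $E\in\cA(\beta)$ is $\nu_{\beta,w}$-semistable and $\nu_{\beta,w}(E)=\beta$, then
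$$
\ch_3^\beta(E)\ \le\ \tfrac16(2w-\beta^2)\ch_1^\beta(E).
$$
\end{Thm}

Let $\iota\colon S\hookrightarrow\PP^3$ be the inclusion. Then
\begin{equation}\label{ch}
\ch(\iota_*L)\ =\ \Big(0,\ n,\ d-\frac{n^2}2,\ \frac{L^2-nd}2+\frac{n^3}6\Big),
\end{equation}
so $\iota_*L$ has constant slope $\beta_0:=\frac dn-\frac n2$.

\begin{Prop}[{\cite[Proposition 4.1, Lemma 5.1]{FT}}]\label{walls}
The sheaf $\iota_*L$ is $\nu_{\beta,w}$-semistable for $w\gg0$.\footnote{The standing assumption $L.H=0$ of \cite{FT} is not used in the proof of this.} Its semistability changes only across a locally finite set of walls, each the intersection of $U$ with a line of slope $\beta_0$. For each wall there is an $F$ which, at every point of the wall, is a subobject of $\iota_*L$ in $\cA(\beta)$ of slope $\beta_0$, and which strictly destabilises $\iota_*L$ on one side of the wall.
\end{Prop}

\section{The first wall}
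The next argument adapts \cite[Proposition 6.1]{FT}, which treats $d=0$ and $N<2n$.

\begin{Prop}\label{wall}
Suppose $n\ge5$ and $N<\frac7{16}(n-1)^2$. Then $L$ is equivalent modulo $H$ to a difference $Y_1-Y_2$ of effective divisors, possibly zero, with $\deg Y_1+\deg Y_2\le\frac43n-1$.
\end{Prop}

\begin{proof}
From \eqref{ch} we get $\ch_3^{\beta_0}(\iota_*L)=\frac{n^3}{24}-\frac N2$. Note that $N<\frac{n^3}{16}$. We move down the line $\beta=\beta_0$ from $w\gg0$. By Theorem \ref{BG} we meet a wall at a point where $\rho:=\sqrt{2w-\beta_0^2}$ satisfies
\begin{equation}\label{rho}
\rho^2\ \ge\ \frac{n^2}4-\frac{3N}n\ >\ \frac{n^2}{16}\,.
\end{equation}
The wall lies over $|\beta-\beta_0|<\rho$. Let $F$ be the subobject of Proposition \ref{walls}. It is a sheaf, since $\iota_*L$ is. It has positive rank, since its slope is not constant. Moreover
\begin{equation}\label{range}
0\ \le\ \ch_1(F)-\beta\ch_0(F)\ \le\ n\qquad\text{for }|\beta-\beta_0|<\rho.
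\end{equation}
Thus $2\rho\ch_0(F)\le n$, and $F$ has rank one by \eqref{rho}.

The kernel of the map of sheaves $F\to\iota_*L$ is $\cH^{-1}$ of an object of $\cA(\beta_0)$, so it is torsion-free. If the torsion subsheaf of $F$ were nonzero it would therefore embed in $\iota_*L$ and have $\ch_1=n$. The torsion-free quotient of $F$ has $\ch_1^{\beta_0}>0$, so this contradicts \eqref{range}.

Hence, after twisting $L$ by a multiple of $H$, we have $F=I_Y$ for a subscheme $Y$ of dimension $\le1$. Twisting does not change $\rho$. The nonzero map $I_Y\to\iota_*L$ factors through $I_Y\cO_S$, whose double dual is $\cO_S(-Y_2)$ for a divisor $Y_2\subset Y$. So $L=\cO_S(Y_1-Y_2)$ with $Y_1$ effective.

Set $D=\deg Y_1+\deg Y_2=d+2\deg Y_2$. The equation $\nu_{\beta_0,w}(F)=\beta_0$ reads
$$
\rho^2\ =\ \beta_0^2+2\ch_2(I_Y)\ \le\ \beta_0^2-2\deg Y_2\ =\ \frac{n^2}4+\frac{d^2}{n^2}-D.
$$
With \eqref{rho} this gives
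\begin{equation}\label{D}
D-\frac{d^2}{n^2}\ \le\ \frac{3N}n\ <\ \frac{4(n-1)^2}{3n}\,.
\end{equation}
Now \eqref{range} says $\rho\le-\beta_0\le n-\rho$, so $|d|<\frac{n^2}4$. Also $|d|\le D$. So the left hand side of \eqref{D} is at least $\frac34D$, whence $D<2n$. It is also at least $D-D^2/n^2$. This function increases for $0\le D\le2n$, and at $D=\frac{4n-2}3$ it already exceeds the right hand side of \eqref{D}. Therefore $3D\le4n-3$.
\end{proof}

\section{Crossing numbers}
Let $Z=\sum m_iC_i$ be a divisor on $S$, where the $C_i$ are distinct integral curves of degrees $e_i$. Write $Z=Z^+-Z^-$ for its positive and negative parts. The \emph{type} $(a,b)$ and the \emph{weight} $k$ of $Z$ are
$$
a\ :=\ \sum\tbinom{m_i+1}2e_i,\qquad b\ :=\ \sum\tbinom{m_i}2e_i,\qquad k(Z)\ :=\ a+b\ =\ \sum m_i^2e_i.
$$
So $a-b=\deg Z$, while $\deg Z^+\le a$ and $\deg Z^-\le b$. The type of $-Z$ is $(b,a)$. The \emph{crossing number} of $Z$ is
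\begin{equation}\label{mu}
\mu(Z)\ :=\ \sum_im_i^2\big(p_a(C_i)-1+e_i\big)+\sum_{i<j}m_im_j\,C_i.C_j.
\end{equation}
Since $C_i.C_j$ is the length of $C_i\cap C_j$, it does not depend on $S$. For a signed sum of lines it is the signed count of the pairs which meet. By adjunction,
\begin{equation}\label{square}
Z^2\ =\ 2\mu(Z)-(n-2)k(Z).
\end{equation}
Since $G(d,n)=\binom{d-1}2$ for $0\le d\le n$, it follows that $Z$ has defect
\begin{equation}\label{defect}
\delta\ =\ b(n-2)+\tbinom{a-b}2-\mu(Z)\qquad\text{if }\ 0\le a-b\le n.
\end{equation}

We use B\'ezout's theorem in the following form. If a surface of degree $\sigma$ contains a reduced curve $Y\subset S$, but not the integral curve $C\subset S$, then $Y.C\le\sigma\deg C$. Taking cones gives $C_i.C_j\le e_ie_j$ for $i\ne j$. Also $0\le\mu(C_i)\le\binom{e_i}2$. So effective divisors $Y$ satisfy $0\le\mu(Y)\le\binom{\deg Y}2$, and
\begin{equation}\label{ends}
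-ab\ \le\ \mu(Z)\ =\ \mu(Z^+)+\mu(Z^-)-Z^+.Z^-\ \le\ \tbinom a2+\tbinom b2.
\end{equation}
We need a version of Castelnuovo's bound for curves which are neither reduced nor irreducible.

\begin{Lem}\label{Cast}
Let $Y$ be an effective divisor of degree $e$ and weight $k$. Suppose its support has degree $e_0$ and contains no plane curve of degree $>s$. Then
$$
2\mu(Y)\ \le\ e_0\max\big(\tfrac{e_0}2,\,s-1\big)+(e^2-e_0^2)-(k-e_0).
$$
\end{Lem}

\begin{proof}
Comparing \eqref{mu} term by term gives $2\mu(Y)-2\mu(Y_{\mathrm{red}})\le(e^2-e_0^2)-(k-e_0)$. So we may assume that $Y$ is reduced, and that $e\ge2$. Let $\Gamma$ be a general plane section of $Y$, with Hilbert function $h_\Gamma$. Summing the inequalities $h_Y(i)-h_Y(i-1)\ge h_\Gamma(i)$ gives
$$
\mu(Y)\ =\ p_a(Y)-1+e\ \le\ \sum_{i\ge0}\big(e-h_\Gamma(i)\big).
$$

Let $s'$ be the largest number of collinear points of $\Gamma$. By the trisecant lemma,\footnote{If three points of $\Gamma$ are collinear, the trisecants form a two-dimensional family, so the general chord joining two of the components involved meets the third. The chords through a fixed point of the third form a cone, so general tangent lines to the first two meet. In characteristic zero the two components, which may coincide, then lie in a plane. As $\Gamma$ is general, each of its points in this plane lies on a component contained in the plane.} $s'\le\max(s,2)$. We claim that
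$$
h_\Gamma(i)\ \ge\ t\ :=\ \min(e,\ 2i+1,\ e-s'+i+1).
$$
Choose $t$ points of $\Gamma$. If a line contains $i+2$ or more of them, then at most $t-i-2<e-s'$ of them lie off it. So we can exchange a chosen point on the line for a new point off it. Afterwards any other line contains at most $t-i\le i+1$ chosen points. Repeating this, we reach $t\le2i+1$ points with no $i+2$ collinear. Such points impose independent conditions in degree $i$ by \cite[Proposition 1]{EGH}, which proves the claim.

Thus $\mu(Y)\le\sum_{i\ge0}\max(0,\,e-2i-1,\,s'-i-1)$. If $s'\le\frac e2+1$ this sum is $\lfloor e^2/4\rfloor$. Otherwise $s'\le s$, and the sum is $\binom{s'}2+\binom{e-s'+1}2\le\frac e2(s'-1)$.
\end{proof}

\begin{Prop}\label{light}
Suppose $n\ge5$ and $N<\frac7{16}(n-1)^2$. Then $L$ is equivalent modulo $H$ to a divisor of weight at most $n$.
\end{Prop}

\begin{proof}
Write $e_\pm=\deg Z^\pm$, and choose $Z$ equivalent to $L$ modulo $H$ with $e_++e_-$ minimal. Changing sign, we may assume $e_+\ge e_-$. By Proposition \ref{wall}, $e_++e_-\le\frac43n-1$. Neither $Z^+$ nor $Z^-$ contains a reduced plane curve of degree $>\frac n2$, for otherwise subtracting or adding the plane section would reduce $e_++e_-$.

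Let $Y$ be one of $Z^\pm$, with $e,e_0,k$ as in Lemma \ref{Cast}. Set $m=\frac12\max(e,n-2)$ and $z=e-e_0\le\frac12(k-e)$. The Lemma and \eqref{square} give
\begin{align*}
-Y^2\ &\ge\ (n-2-m)e+(n-1)(k-e)-z(2e-z-m-1)\\
&\ge\ (n-2-m)e+\min\big(n-1,\ n-e+\tfrac m2\big)(k-e).
\end{align*}
Therefore
\begin{equation}\label{three}
-Y^2\ \ge\ \begin{cases}
\frac{n-2}2\,k&\text{if }e\le n-2\text{ and }e\le\frac34n,\\[2pt]
\frac{n-2}2\,e+\frac n4(k-e)&\text{if }e\le n-2,\\[2pt]
\big(n-2-\frac e2\big)e&\text{if }n-1\le e\le\frac43n.
\end{cases}
\end{equation}
Since $e_-\le\frac23n-\frac12$, the first case applies to $Z^-$. We now suppose that $k(Z)\ge n+1$, and use
$$
N\ \ge\ \tfrac1n(e_+-e_-)^2-(Z^+)^2-(Z^-)^2
$$
to contradict the assumption on $N$.

If the first case of \eqref{three} applies to $Z^+$ then $N\ge\frac12(n-2)(n+1)$. If $\frac34n<e_+\le n-2$ then
$$
N\ \ge\ \tfrac{n-2}2\,e_++\tfrac n4(n+1-e_+)\ \ge\ \tfrac7{16}n^2-\tfrac n2.
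$$
Both bounds exceed $\frac7{16}(n-1)^2$. Finally, if $e_+\ge n-1$ then
$$
N\ \ge\ \frac{n-2}{2n}\big(n^2-(e_+-n)^2\big)+e_-\Big(\frac{n-2}2-\frac{2e_+-e_-}n\Big).
$$
The second term is nonnegative, because $e_-\ge1$ implies $2e_+-e_-\le2\lfloor\frac43n\rfloor-5\le\frac12n(n-2)$. In the first term $|e_+-n|\le\max(1,\frac n3-1)$. So $N\ge\frac{36}5>7$ when $n=5$, and $N\ge(n-2)\big(\frac49n+\frac14\big)>\frac49(n-1)^2$ when $n\ge6$.
\end{proof}

\section{Planes and quadrics}
Here $Z$ is any divisor, of type $(a,b)$ with $a\ge b$, on a smooth surface of any degree. We first explain the intervals of Definition \ref{defM}. For a surface $T$, let $Z_T$ denote the part of $Z$ supported on $T$.

\begin{Lem}\label{clusters}
\emph{(i)} If $\Pi$ is a plane and $p:=\deg Z_\Pi\ge0$, then $\mu(Z)\in K_p$.

\emph{(ii)} If $Q$ is a smooth quadric and $Z_Q$ has bidegree $(a-i,\,-(b-j))$, then $i,j\ge0$ and $\mu(Z)\in J_{ij}$.
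\end{Lem}

\begin{proof}
Write $Z=Z_T+Z'$, where $Z'$ has type $(a',b')$. Then $\mu(Z)=\mu(Z_T)+\mu(Z')+Z_T.Z'$, and $\mu(Z')$ is bounded by \eqref{ends}.

(i) Let $Z_\Pi$ have type $(p+\epsilon,\epsilon)$, so that $a-p=a'+\epsilon$ and $b=b'+\epsilon$. By \eqref{mu}, $\mu(Z_\Pi)=\binom p2-\epsilon$. The multiplicities of $Z_\Pi$ lie in $[-\epsilon,1+\epsilon]$, so B\'ezout's theorem gives
$$
-\epsilon a'-(1+\epsilon)b'\ \le\ Z_\Pi.Z'\ \le\ (1+\epsilon)a'+\epsilon b'.
$$
Adding up, $\mu(Z)-\binom p2$ lies between $-(b'+\epsilon)(a'+\epsilon+1)$ and $\binom{a'+\epsilon+1}2+\binom{b'+\epsilon}2$.

(ii) Let $Z_Q=\sum m_\nu C_\nu$, where $C_\nu$ has bidegree $(x_\nu,y_\nu)$. Since $\mu(C_\nu)=x_\nu y_\nu$, we have $\mu(Z_Q)=-(a-i)(b-j)$. Also $(i,j)=(a'+\epsilon,b'+\epsilon)$, where
$$
\epsilon\ :=\ \sum\Big(\tbinom{m_\nu}2x_\nu+\tbinom{m_\nu+1}2y_\nu\Big)\ \ge\ z\ :=\ \sum(|m_\nu|-1)\deg C_\nu.
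$$
For an integral curve $C\not\subset Q$, B\'ezout's theorem gives
\begin{equation}\label{offQ}
|Z_Q.C|\ \le\ (2+z)\deg C.
\end{equation}
So $|Z_Q.Z'|\le2(i+j)+\epsilon(a'+b')$. The claim follows, because $a'b'+\epsilon(a'+b')\le ij$ and $\binom{a'}2+\binom{b'}2+\epsilon(a'+b')\le\binom i2+\binom j2$.
\end{proof}

Suppose (P) holds for some $\mu$ and $p$. Set $c=a-p\ge1$ and $u=p-c-1$. Since $\min K_{p+1}-\max K_p\ge2$, we find
\begin{equation}\label{u}
u\ \ge\ \tbinom{b+c}2+1,\qquad\max K_p\ =\ \tfrac14(a^2+u^2-1)+\tbinom b2.
\end{equation}

\begin{Prop}\label{notP}
The crossing number $\mu(Z)$ does not satisfy \emph{(P)}.
\end{Prop}

\begin{proof}
Suppose it does, with $p,c,u$ as above. Assume first that the support of $Z^+$ contains a curve of degree $>b+c$ in a plane $\Pi$. Then $q:=\deg Z_\Pi\ge c+1$ and $\mu(Z)\in K_q$. If $q>p$ then $\min K_q\ge\min K_{p+1}$. If $c+1\le q\le p$ then $\max K_q\le\max K_p$, because $\max K_q$ is convex in $q$ and takes the same value at $c+1$ and $p$. Both contradict (P).

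So Lemma \ref{Cast} applies to $Z^+$ with $s=b+c$. Here $a=u+2c+1\ge\binom s2+4\ge2s$. Setting $z=e-e_0$, we have $e_0\le a-2z$ and $z\le b$. With \eqref{ends} and \eqref{u} we obtain
$$
\frac{a^2+u^2+3}4\ \le\ \mu(Z^+)\ \le\ \frac{ae_0}4+ze_0+\frac{z^2}2\ \le\ \frac{a^2}4+\frac{z(a-3z)}2\,.
$$
Thus $z\ge1$ and $6(u^2+3)\le a^2$. But now $b\ge1$, so $u\ge\binom{c+1}2+1\ge2c$ and $a\le2u+1$. This is a contradiction.
\end{proof}

\begin{Prop}\label{notQ}
The crossing number $\mu(Z)$ does not satisfy \emph{(Q)}.
\end{Prop}

For this we must find a quadric containing nearly all of $Z$. We postpone the argument to Section \ref{last}. Together with \eqref{ends}, the two Propositions say that
\begin{equation}\label{inM}
\mu(Z)\ \in\ M(a,b).
\end{equation}

\section{Stick figures}
Now we prove the converse of \eqref{inM}. A \emph{stick figure} of type $(a,b)$ is a signed sum of distinct lines in $\PP^3$, of which $a$ are positive and $b$ are negative, with no three through a point. Let $\Sigma(a,b)$ be the set of their crossing numbers. Here we allow $a<b$.

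\begin{Lem}\label{embed}
A stick figure with $a+b\le n$ lies on a smooth surface of degree $n$.
\end{Lem}

\begin{proof}
Consider the linear system spanned by the unions of $n$ planes which contain the figure. Its base locus is the figure. At a point on just one line, the differentials of its members span the conormal space, so being singular there is a condition of codimension two. At each node some member is smooth: use the plane spanned by the two lines, and other planes which miss the node. So the general member is smooth along the figure, and by Bertini's theorem it is smooth elsewhere.
\end{proof}

Putting $x\le a$ positive lines in one ruling of a quadric, and $b$ negative lines in the other, gives $-xb\in\Sigma(a,b)$. Putting $x\le a$ positive lines in one plane and $y\le b$ negative lines in another gives $\binom x2+\binom y2\in\Sigma(a,b)$. All other choices here are general. Hence
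\begin{equation}\label{coarse}
\text{$\Sigma(a,b)$ runs from $-ab$ to $\tbinom a2+\tbinom b2$ in steps of at most $a+b$.}
\end{equation}

\begin{Prop}\label{sticks}
For $a\ge b$ we have $M(a,b)\subset\Sigma(a,b)$.
\end{Prop}

\begin{proof}
We begin with the nonnegative values. Take a figure of type $(c,b)$ with crossing number $\mu'$, where $c=a-p$. Cut it with a general plane, and add $p$ positive lines in that plane. Let each pass through at most one of the $b+c$ intersection points, use each point at most once, and choose the lines otherwise general. This shows
\begin{equation}\label{addP}
\tbinom p2+\mu'+\big[-\min(b,p),\ \min(c,p)\big]\ \subset\ \Sigma(a,b).
\end{equation}
If $p\ge\max(b,c)$ then varying $\mu'$ and using \eqref{coarse} gives $K_p\subset\Sigma(a,b)$. In particular $K_a$ covers the values from $\binom a2$ to $\binom a2+\binom b2$.

Fix $0\le p<a$, and consider the values from $\binom p2$ to $\binom{p+1}2$. If $p<c$ they all occur, by \eqref{addP} with $\mu'=0$. If $p<b$ they all occur, by \eqref{addP} for $p+1$. Otherwise both $K_p$ and $K_{p+1}$ lie in $\Sigma(a,b)$, and any value they miss satisfies (P).

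For the negative values, take a figure of type $(i,j)$ with crossing number $\mu'$. A general quadric meets it in $2(i+j)$ points, no two on a line of the quadric. Add $x=a-i$ positive lines from one ruling and $y=b-j$ negative lines from the other, again using each point at most once. This shows
\begin{equation}\label{addQ}
-xy+\mu'+\big[-2(i+j),\ 2(i+j)\big]\ \subset\ \Sigma(a,b)\qquad\text{if }\ x,y\ge2\max(i,j).
\end{equation}
If $l\ge1$ then its minimality gives
\begin{equation}\label{l}
b\ \ge\ \tfrac12(l^2+5l+2)\ \ge\ 4l.
\end{equation}
So \eqref{addQ} and \eqref{coarse} give $J_{ij}\subset\Sigma(a,b)$ whenever $i+j\le l$. It remains to cover all values from $-ab+l(b-2)$ to $0$. Those up to $-(a-l)b$ lie in $J_{l0}$.

Fix $1\le x\le a-l$, set $i=a-x\ge l$, and consider the values from $-xb$ to $-(x-1)b$. Start from $i+1$ skew positive lines, and let only the negative ruling lines meet them. This gives
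$$
-(x-1)b+\big[-\min(2i+2,b),\ 0\big]\ \subset\ \Sigma(a,b).
$$
Since $-xb\in\Sigma(a,b)$, we are done if $2i+3\ge b$. Otherwise $l\ge1$ and $x>\frac b2\ge2l$. Then we apply \eqref{addQ} to figures of type $(l,0)$, and add $i-l$ general positive lines, to get
$$
-xb+\big[0,\ \tbinom l2+2l\big]\ \subset\ \Sigma(a,b).
$$
These two ranges leave nothing out, because $\binom l2+4l+3=\frac12(l+1)(l+6)\ge b$.
\end{proof}

\section{The Fermat surface}\label{Fermat}
Fix $n\ge5$ and $0\le r\le\frac n2$, and set
$$
\delta_b\ :=\ b(n-2)+\tbinom r2,\qquad b_*\ :=\ \big\lfloor\tfrac{n-r}2\big\rfloor,\qquad\delta_*\ :=\ \delta_{b_*}.
$$
We will realise every defect $\delta\ge\delta_*$ on the surface $x_0^n-x_1^n=x_2^n-x_3^n$. It contains the lines $\Lambda_{ij}=\{x_0=\zeta^ix_1,\ x_2=\zeta^jx_3\}$, where $\zeta$ is a primitive $n$th root of unity and $1\le i,j\le n$. Two of them meet if and only if they share an index, and $\Lambda_{ij}^2=2-n$. We regard a divisor $\sum m_{ij}\Lambda_{ij}$ as a matrix.

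\begin{Lem}\label{chains}
Each of the $n$ integers in $[\delta_*-n+3,\,\delta_*+2]$ is the defect of a divisor $Z=\sum m_{ij}\Lambda_{ij}$ of degree $r$ having a $2\times4$ submatrix with odd sum.
\end{Lem}

\begin{proof}
We use stick figures of type $(r+b_*,b_*)$. They have $k\in\{n-1,n\}$ lines, of which at least two are positive and at least one is negative. Choose the lines by walking through the matrix from $(1,1)$. Each step is either diagonal or straight, and the straight steps go alternately right and down. Two of the lines then meet if and only if they are joined by a straight step. The signs $+\dots+-\dots-$ give every crossing number in $[-1,k-2]$, and signs beginning $+-+$ give $-2$. Now apply \eqref{defect}.

Each row and column has at most two nonzero entries. Take a row with $m_{i1}=0$ and add it to the first row. The resulting vector has an odd entry, and it has an even entry since $n\ge5$. So some four of its entries have odd sum.
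\end{proof}

\begin{Lem}\label{squares}
Suppose $Z$ has a $2\times4$ submatrix with odd sum. For every $j\ge0$ there is a divisor $P$, supported on this submatrix and with entries $O(\sqrt{j+1})$, such that $(Z+P)^2=Z^2-2nj$. It is orthogonal to $H$ and to the lines outside the submatrix.
\end{Lem}

\begin{proof}
Let $u\in\Z^4$ be the difference of the two rows of the submatrix. Let $P$ have rows $v$ and $-v$, where $v\in\Z^4$ has sum zero. The intersection of $P$ with any of the lines is $-n$ times the corresponding entry of $P$. This gives the orthogonality, and
$$
(Z+P)^2\ =\ Z^2-2n\big(|v|^2+u\cdot v\big).
$$
Write $v=\sum x_i\epsilon_i$ in terms of the orthonormal vectors $\frac12(1,1,-1,-1)$, $\frac12(1,-1,1,-1)$ and $\frac12(1,-1,-1,1)$. It is integral when the $x_i$ are integers with even sum. The numbers $c_i=2u\cdot\epsilon_i$ are odd, and the equation $|v|^2+u\cdot v=j$ becomes
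$$
\sum(4x_i+c_i)^2\ =\ 16j+\sum c_i^2.
$$
The right hand side is $3$ mod $8$, so by the three squares theorem it is $\sum y_i^2$ for odd integers $y_1,y_2,y_3$. Changing signs, we may assume $y_i\equiv c_i\pmod4$, and this gives integer solutions $x_i$. They satisfy $2\sum x_i^2+\sum c_ix_i=2j$, so their sum is even.
\end{proof}

\begin{Cor}\label{large}
No $\delta\ge\delta_*$ is a gap. \hfill$\square$
\end{Cor}

\section{Proof of main Theorems}
One numerical check remains: the stick figures must cover the classes of type (A) which Corollary \ref{large} misses.

\begin{Lem}\label{cover}
Suppose $\delta<\delta_*$ and \emph{(B)} fails. Then $N<\frac7{16}(n-1)^2$ and $\delta<n^{3/2}+2n$.
\end{Lem}

\begin{proof}
For $0\le b\le b_*$ set $a=r+b$, and let $[-\mu^-_b,\mu^+_b]$ be the largest interval in $M(a,b)$ containing $0$. Then (B) holds on $[\delta_b-\mu_b^+,\,\delta_b+\mu_b^-]$. By \eqref{l} we have $\mu_b^-\ge\frac34ab$, and so $\mu^-_b\ge b$. By \eqref{u}, the integer $\mu_b^+-\binom b2$ is either $\binom a2$ or $\frac14(a^2+u^2-1)$, where $u\ge2$ if $b\ge1$. Hence
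\begin{equation}\label{plus}
\mu_b^+-\tbinom b2\ \ge\ \tfrac14(a^2-1),\qquad\text{and}\qquad\mu_b^+-\tbinom b2\ \ge\ 2a-3\ \text{ if }b\ge1.
\end{equation}
Let $b$ be minimal with $\delta<\delta_b$. Then $\delta\le\delta_b-\mu^+_b-1$.

If $b=0$, then \eqref{norm} and \eqref{plus} give
$$
N\ \le\ \tfrac14n(n-1)+\tfrac12r^2-r-\tfrac32\ <\ \tfrac38(n-1)^2.
$$
Moreover either $\delta<0$, or $\binom r2-\delta$ satisfies (P) for the type $(r,0)$. In the second case $\delta<cr$, and $c^2<2r\le n$ by \eqref{u}. So $\delta<n^{3/2}$.

If $b\ge1$ then also $\delta\ge\delta_{b-1}+\mu^-_{b-1}+1$, so
\begin{equation}\label{nbig}
n\ \ge\ \mu^+_b+\mu^-_{b-1}+4.
\end{equation}
With the bounds above this gives $b\le\sqrt n$ and $r<2\sqrt n$, whence $\delta<\delta_b<n^{3/2}+2n$. It also gives $n\ge2k-1$, where $k=a+b\ge2$. By \eqref{square}, \eqref{plus} and $r^2/n\le r/2$,
$$
N\ \le\ \tfrac r2+(n-2)k-2\mu^+_b-2\ \le\ k(n-1)-\big(\tfrac13k^2+\tfrac12k+\tfrac32\big),
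$$
where we used $\frac12a^2+b^2\ge\frac13k^2$. For $x=n-1\ge\max(4,2k-2)$ we have $kx-\frac7{16}x^2\le\frac14k^2+\frac32k-\frac74$. Therefore
\[
N-\tfrac7{16}(n-1)^2\ \le\ -\tfrac1{12}\big((k-6)^2+3\big)\ <\ 0.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Suppose $L$ exists and (A) fails. By Proposition \ref{light}, one of $\pm L$ is equivalent modulo $H$ to a divisor of type $(a,b)$ with $a\ge b$ and $a+b\le n$. Then (B) follows from \eqref{defect} and \eqref{inM}.

Conversely, if (B) holds then Proposition \ref{sticks} and Lemma \ref{embed} give a divisor $Z$ with the required $(r,\delta)$. If (B) fails but (A) holds, then $\delta\ge\delta_*$ by Lemma \ref{cover}, and Corollary \ref{large} gives such a $Z$. In either case we take $L=\pm Z+mH$. \hfill$\square$

\subsection*{Proof of Corollary \ref{depth}}
By Theorem \ref{main}, Corollary \ref{large} and Lemma \ref{cover}, the gaps are exactly the $0\le\delta<\delta_*$ for which (B) fails. The upper bound is then part of Lemma \ref{cover}.

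Let $r=0$. The types allowed in (B) are $(n,0)$, and $(b',b')$ for $b'\le\frac n2$. By \eqref{ends} the latter give defects between $b'(n-b'-1)$ and $b'(n+b'-2)$, and these miss the stated range. For $(n,0)$, condition (P) with $p=n-b-1$ excludes
$$
bn-\tbinom{b+1}2\ <\ \delta\ <\ (b+1)(n-b-2),
$$
which contains the stated range. Finally this range lies below $\delta_{b+1}\le\delta_*$. \hfill$\square$
\medskip

For $n\ge38$ the same comparison shows that only the type $(4,4)$ could give $\delta=4n+7$. It would need $\mu=-15$, which satisfies (Q). Since $-16$ and $-14$ lie in $M(4,4)$, this proves the example in the Introduction.

\subsection*{Proof of Theorem \ref{curves}}
Necessity follows from Theorem \ref{main}. So suppose (A) or (B) holds. By Bertini's theorem it is enough to find a very ample $L$ of degree $d$ with $L^2=q:=2g-2-(n-4)d$. All implied constants below depend only on $n$.

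Theorem \ref{main} and the Hodge index theorem give $N\ge0$, so $g=O(d^2)$. By enlarging $c_n$ we may therefore assume that $d$ is large and that $q\ge c_nd^{3/2}$. There are only finitely many $(r,\delta)$ with $\delta<\delta_*$. Fixing a divisor $Z$ for each, we can take $L=\pm Z+mH$ with $m\gg0$.

Now let $\delta\ge\delta_*$. We work on the Fermat surface. By Lemma \ref{chains} there is a $Z$, from a fixed finite list closed under change of sign, such that $L_0=Z+y_0H$ has degree $d$ and $L_0^2-q\in2n\Z_{\ge0}$. Choose one of the lines $\Lambda$ outside the submatrix of Lemma \ref{squares}. The pencil $|H-\Lambda|$ is basepoint free and has square zero. For $x\in2n\Z_{\ge0}$ set
$$
L_x\ :=\ L_0+x(H-n\Lambda)\ =\ Z+yH+nx(H-\Lambda),\qquad y=y_0-(n-1)x.
$$
This has degree $d$, and $L_x^2\equiv q\pmod{2n}$. While $y\ge0$ we have
$$
L_x^2\ =\ O\big(d(y+1)\big)\qquad\text{and}\qquad L_x^2-L_{x+2n}^2\ =\ O(d).
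$$
Take $x$ maximal subject to $y\ge0$ and $L_x^2\ge q$. By the first estimate, $y/\sqrt d$ is as large as we please once $c_n$ is large. So maximality gives $L_{x+2n}^2<q$, and then $L_x^2-q=O(d)$.

Lemma \ref{squares} now provides $P$, with entries $O(\sqrt d)$, such that $L=L_x+P$ has degree $d$ and square $q$. Fix $m_0$ such that all the classes $m_0H\pm\Lambda_{ij}$ are basepoint free. Since $y/\sqrt d$ is large, $Z+P+yH$ is a sum of such classes and a positive multiple of $H$. So it is very ample, and so is $L$. \hfill$\square$

\section{Finding the quadric}\label{last}
It remains to prove Proposition \ref{notQ}. We first show that two curves which meet very often lie on a quadric, unless one of them is a line. Diaz \cite{Di} studied pairs with the greatest possible number of intersections, and Hartshorne--Mir\'o-Roig \cite{HM} studied arithmetically Cohen--Macaulay pairs. We need a bound for all pairs, well below the maximum.

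\begin{Lem}\label{pair}
Let $C,C'\subset S$ be distinct integral curves of degrees $e,e'\ge2$. If $C$ lies on no quadric then $C.C'\le\frac23ee'$.
\end{Lem}

\begin{proof}
Let $T,T'$ be surfaces of minimal degrees $\sigma,\sigma'$ containing $C,C'$ respectively. For $s=\lfloor\frac23e\rfloor$ we have $h^0(\cO_C(s))\le se+1<\binom{s+3}3$, so $\sigma\le\frac23e$. Likewise $\sigma'\le\frac23e'$. By B\'ezout's theorem we are done unless $C'\subset T$ and $C\subset T'$.

In that case $\sigma=\sigma'\ge3$, so $T$ has minimal degree for both curves. It is therefore integral. It is generically smooth along both curves, since otherwise a partial derivative would give a surface of lower degree.

Blow up $\PP^3$ along the local complete intersection $C'$. The result is Gorenstein with canonical class $-4H+E$, where $E$ is a $\PP^1$-bundle over $C'$. We have $HE^2=-e'$ and $E^3=-4e'-2p_a(C')+2$. The strict transform $\widehat T$ of $T$ has class $\sigma H-E$, and so has canonical class $(\sigma-4)H$. On $\widehat T$ we compute
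$$
H^2\ =\ \sigma,\qquad H.E\ =\ e',\qquad E^2\ =\ 2p_a(C')-2-(\sigma-4)e'.
$$
Pull these classes back to the minimal resolution of the normalisation of $\widehat T$. Its canonical class is $(\sigma-4)H$ minus an effective divisor lying over the singular locus of $\widehat T$. So the strict transform $\widetilde C$ of $C$ satisfies $\widetilde C^2\ge-2-(\sigma-4)e$. Also $\widetilde C.E=C.C'$, because $I_{C'}\cO_C=\cO_S(-C')|_C$. The Hodge index theorem gives $(\widetilde C/e+E/e')^2\le4/\sigma$, and so
$$
\frac{2\,C.C'}{ee'}\ \le\ f(e)+f(e'),\qquad\text{where }\ f(x):=\frac2\sigma+\frac{\sigma-4}x+\frac2{x^2}\,.
$$
It suffices to show $f(x)\le\frac23$ for $x=e,e'$. This is clear if $\sigma=3$. If $\sigma\ge4$, minimality gives $\binom{\sigma+2}3\le(\sigma-1)x+1$, that is $6x\ge\sigma^2+4\sigma+6$. Hence $x\ge7$ and $x\ge4(\sigma-4)$. So $f(x)-\frac2{49}$ is at most $\frac12$ for $\sigma=4$, at most $\frac25+\frac17$ for $\sigma=5$, and at most $\frac13+\frac14$ for $\sigma\ge6$.
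\end{proof}

Now write $Z=A-B$ for the positive and negative parts of $Z$, and assume
\begin{equation}\label{t}
t\ :=\ \mu(Z)+ab\ =\ \mu(A)+\mu(B)+(ab-A.B)\ <\ l(b-2).
\end{equation}
We must show that $\mu(Z)\in J_{ij}$ for some $i+j\le l$. The three summands in \eqref{t} are nonnegative, so $l\ge1$ and \eqref{l} holds. Call a component $C$ of $B$ \emph{good} if it has multiplicity one and
$$
A.C\ >\ (a-l)\deg C.
$$

\begin{Lem}\label{good}
Among the good components there are either three skew lines or a nonplanar curve.
\end{Lem}

\begin{proof}
Let $b_1$ be the total degree of the components of $B$ of multiplicity one, and $b_0$ that of the good components. Since $m\le\frac23\binom{m+1}2$ for $m\ge2$, the rest of $B$ has degree at most $\frac23(b-b_1)$. As $a\ge4l$,
$$
t\ \ge\ ab-A.B\ \ge\ l(b_1-b_0)+\tfrac a3(b-b_1)\ \ge\ l(b-b_0).
$$
So $b_0\ge3$. It is now enough to show that no plane $\Pi$ contains a union $Y$ of good components of degree $e\ge2$.

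Suppose one does. Set $q=\deg A_\Pi$ and $z=a-\deg A$. As in Lemma \ref{clusters}(i) we have $\mu(A)\ge\mu(A_\Pi)\ge\binom q2-z$. Also $A.Y\le qe+\deg A-q$, so
$$
el\ >\ ea-A.Y\ \ge\ (e-1)(a-q)+z.
$$
Thus $a-q\le2l-1$. Since $ab-A.B\ge ea-A.Y$, we get
$$
t\ \ge\ \tbinom q2+a-q\ \ge\ \tbinom{b-2l+1}2+2l-1.
$$
The right hand side is at least $l(b-2)$, contradicting \eqref{t}. Indeed, with $y=b-2l$ this inequality reads $y(y+1-2l)\ge4l^2-8l+2$. By \eqref{l} it suffices to check it at $y=\frac12(l^2+l+2)$. There the difference of the two sides is $\frac14l(l-3)(l^2+l-10)$, which is nonnegative for every integer $l\ge1$.
\end{proof}

\begin{Lem}\label{quadric}
There is a smooth quadric $Q$ on which $A_Q$ has bidegree $(x^+,y^+)$, where $i_0:=a-x^+\le\max(3l-3,\,2l-1)$.
\end{Lem}

\begin{proof}
Suppose that $C$ is a good nonplanar component, of degree $e\ge3$. We claim that $e\ge4$ and $C$ lies on a smooth quadric.

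A curve on a quadric cone is either a complete intersection or is linked to each line of the cone \cite[V, Exercise 2.9]{Ha}. So if $C$ lies on a cone, it is cut out as a set by surfaces of degree $\le\lceil\frac e2\rceil\le\frac23e$. Then $A.C\le\frac23ae$, and $C$ is not good. In particular $C$ is not a twisted cubic.

If $C$ lies on no quadric then $e\ge5$, so $a\ge\max(5,4l)\ge3l+2$. Any three lines lie on a quadric, so at most two lines $\Lambda\subset S$ have $C.\Lambda>\frac23e$. Such a line, of multiplicity $m$ in $A$, contributes at most $me\le\big(\frac23\binom{m+1}2+\frac13\big)e$ to $A.C$. With Lemma \ref{pair} we get
$$
A.C\ \le\ \tfrac23(a+1)e\ \le\ (a-l)e,
$$
so again $C$ is not good. This proves the claim.

Let $Y$ be such a curve $C$, or else a union of three skew good lines. It lies on a smooth quadric $Q$. We order the rulings so that its bidegree $(u,v)$ has $u\le v$, and set $e=u+v$. Then
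$$
A.Y\ \le\ vx^++uy^++2\deg(A-A_Q)\ \le\ ex^++\max(u,2)\,i_0,
$$
so $\big(e-\max(u,2)\big)i_0\le ea-A.Y$. For three lines this gives $i_0\le3(l-1)$. For $Y=C$ it gives $\frac e2i_0<el$.
\end{proof}

\subsection*{Proof of Proposition \ref{notQ}}
Set
$$
\phi(i,j)\ :=\ \min J_{ij}+ab\ =\ i(b-2)+j(a-2-2i).
$$
For integers $i,j\ge0$ we claim that
\begin{equation}\label{phi}
2i+2\le a\ \text{ and }\ \phi(i,j)<l(b-2)\quad\Longrightarrow\quad i+j\le l.
\end{equation}
The hypotheses give $i<l$. If $j\ge l+1-i$, then \eqref{l} gives the contradiction
$$
\phi(i,j)\ \ge\ (l+1)(b-2)-2i(l+1-i)\ \ge\ (l+1)(b-2)-\tfrac12(l+1)^2\ \ge\ l(b-2).
$$

Take $Q$ as in Lemma \ref{quadric}. Let $B_Q$ have bidegree $(x^-,y^-)$, and set $j_0=b-y^-$. Let $a',b'$ be the degrees of $A-A_Q$ and $B-B_Q$. Let $z^+,z^-$ be the amounts by which the degrees of $A_Q,B_Q$ exceed those of their supports. Then
$$
i_0\ \ge\ y^++z^++a',\qquad j_0\ \ge\ x^-+z^-+b'.
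$$
Using \eqref{offQ} we find
\begin{align*}
A.B\ &\le\ x^+y^-+y^+x^-+(2+z^+)b'+(2+z^-)a'+a'b'\\
&\le\ (a-i_0)(b-j_0)+2(i_0+j_0)+i_0j_0.
\end{align*}
Hence $\phi(i_0,j_0)\le t<l(b-2)$.

Next we check that $2i_0+2\le a$. By \eqref{l} we have $4l\le a$ and $6l-4\le a+1$. So by Lemma \ref{quadric} the only other possibility is $2i_0+2=a+1$ with $2l\le i_0\le3l-3$. But then $l\ge3$, and $\phi(i_0,j_0)\ge2l(b-2)-b\ge l(b-2)$.

So \eqref{phi} gives $i_0+j_0\le l$. The divisor $Z_Q$ has bidegree $(a-i,-(b-j))$, where $i=i_0+x^-$ and $j=j_0+y^+$. By Lemma \ref{clusters}(ii), $\mu(Z)\in J_{ij}$, and in particular $\phi(i,j)\le t$. Since $i\le i_0+j_0\le l$, we have $2i+2\le a$. A second application of \eqref{phi} gives $i+j\le l$, so $\mu(Z)$ does not satisfy (Q). \hfill$\square$

\end{document}
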